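\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\qed}{\nolinebreak\hfill{$\Box$}\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof.\ \ }}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\sc K\"ahler Toric Quasifolds and the Betti Numbers of LVMB Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex toric quasifolds are leaf spaces of compact complex manifolds, called
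{\em LVMB manifolds}. Those that come from convex polytopes, and thus have a K\"ahler
leaf space, are the {\em LVM manifolds}. We construct from each simplicial sphere
$\Sigma$ a family of moment-angle manifolds whose Betti numbers remember $\Sigma$: any
sphere whose moment-angle manifold has the same Betti numbers contains $\Sigma$ as a link.
For $\Sigma$ of odd dimension, these are the Betti numbers of an LVMB manifold exactly when
$\Sigma$ comes from a complete fan, and of an LVM manifold exactly when $\Sigma$ comes from
a polytope. In particular, in every sufficiently large dimension there is an LVMB manifold
that is not homotopy equivalent to any LVM manifold, and the Betti numbers are enough to
prove it.
\end{abstract}

\section*{Introduction}

Battaglia and Prato showed in \cite{BP1} that every simple convex polytope, rational or not,
gives rise to a K\"ahler quasifold. Their complex quotient only requires a complete
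simplicial fan \cite{BP2}; the polytope supplies the K\"ahler form. Quasifolds are very
singular, but these ones are leaf spaces of holomorphic foliations on compact complex
manifolds \cite{BZ}. The manifolds that come from polytopes are the LVM manifolds of L\'opez
de Medrano, Verjovsky and Meersseman \cite{LV,M}. Those that come from arbitrary complete
simplicial fans are the LVMB manifolds of Bosio \cite{Bo1}. Can topology tell the two families
apart?

Complex geometry can. Cupit-Foutou and Zaffran found LVMB manifolds that are not
biholomorphic to any LVM manifold \cite{CZ}, and Ishida proved that the LVM manifolds are
exactly those whose foliation is transversely K\"ahler \cite{I}. The Betti numbers of the leaf
spaces cannot. They form the $h$-vector of the fan \cite{BZ,IKP}, and by the $g$-theorem for
spheres \cite{A,PP,KX} and \cite{BL} this is always the $h$-vector of a polytope. Whether the
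LVMB manifolds themselves have new topological types (compare \cite{T}) has, to our knowledge,
remained open.

We prove that they do, and that their ordinary Betti numbers show it. To every simplicial
sphere $\Sigma$ we attach explicit moment-angle manifolds with the following property:
whenever the moment-angle manifold of a sphere $L$ has the same Betti numbers as one of them,
$\Sigma$ is the link of a face of $L$ (Theorem~\ref{main}). Any property of spheres that passes
to links can therefore be obstructed by Betti numbers. In the last section we apply this to
being the boundary of a polytope, and to underlying a complete fan. It follows that a
description of the Betti numbers of LVM manifolds would have to decide which simplicial spheres
are polytopal. This is in sharp contrast with the situation for their leaf spaces.

The closest earlier results that we know are the rigidity theorems of \cite{FMW,BEMPP}. They
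recover certain three-dimensional polytopes from the cohomology {\em ring} of the moment-angle
manifold. Here neither the product nor the bigrading of the cohomology is available; the latter
is not even a diffeomorphism invariant \cite{Bo2}. We use two standard tools, Hochster's formula
and the duplication of vertices \cite{E1,BBCG}. The new ingredient is a small triangulated disc
that is inserted at each vertex of $\Sigma$ and can be recognized from the degrees of the
cohomology classes alone. Our examples have very large dimension, and we make no attempt to
estimate it.

\section{Spheres and LVMB manifolds}\label{prelim}

We fix the terminology and collect the known results that we will use. Cohomology has rational
coefficients throughout. A simplicial complex $L$ on a finite set $A$ may have
{\em ghost vertices}, that is, elements $a\in A$ with $\{a\}\notin L$. For a function $\mu$ on
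$A$ and $W\subset A$ we write $\mu(W)=\sum_{a\in W}\mu(a)$.

\begin{defn}[Missing face, link, sphere]{\rm
A {\em missing face} of $L$ is a minimal subset of $A$ that is not a face. The {\em link} of a
face $\tau$ is the complex on $A\setminus\tau$ formed by the sets $G$ with $G\cup\tau\in L$. We
say that $\Sigma$ {\em is a link of} $L$ if it is isomorphic to such a complex, ghost vertices
being discarded. We call $L$ a {\em sphere} if the link of each face $\tau$, including
$\tau=\emptyset$, has the rational homology of a sphere of dimension $\dim L-|\tau|$.}
\end{defn}

\begin{defn}[Star-shaped sphere, polytopal sphere]{\rm
A sphere is {\em star-shaped} if it is the underlying complex of a complete simplicial fan. It
is {\em polytopal} if this fan can be taken to be the normal fan of a simple polytope.}
\end{defn}

Links of spheres are spheres. Passing to quotient fans shows that links of star-shaped spheres
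are star-shaped, and that links of polytopal spheres are polytopal.

\begin{defn}[Wedge]{\rm
Let $J$ be a function from $A$ to the positive integers. The {\em wedge} $L(J)$ is obtained by
replacing each $a\in A$ with $J(a)$ copies of it. Its missing faces are the full preimages of the
missing faces of $L$.}
\end{defn}

The complex $L$ is a link of $L(J)$. If $L$ is a sphere, a star-shaped sphere or a polytopal
sphere, so is $L(J)$; see \cite{E1,BBCG,CP}. For fans, doubling a vertex amounts to replacing a
generator $X$ by the two generators $(X,-1)$ and $(0,1)$ in one more dimension.

\begin{defn}[Moment-angle complex]{\rm
The {\em moment-angle complex} of $L$ is
$$\ZZ_L=\bigl\{\,z\in\C^A\;\big|\;|z_a|\le1\ \mbox{for all }a,\ \ \{a\;|\;|z_a|<1\}\in L\,\bigr\}.$$}
\end{defn}

If $L$ has no ghost vertices, $\ZZ_L$ is $2$-connected. If, in addition, $L$ triangulates
$S^{n-1}$ and has $d$ vertices, $\ZZ_L$ is a closed manifold of dimension $d+n$ \cite{BuP}. All we
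need to know about LVMB manifolds is contained in the next statement. It is proved in \cite{BM}
for LVM manifolds and in \cite{T} in general; see also \cite{PU,BZ}.

\begin{prop}\label{lvmb}
{\rm (i)} Every LVMB manifold is homeomorphic either to $\ZZ_L\times(S^1)^k$ with $k\ge0$, or to
the quotient of $\ZZ_L$ by the free action of the diagonal circle. Here $L$ is a star-shaped
sphere without ghost vertices, which is polytopal in the case of an LVM manifold.\\
{\rm (ii)} Let $L$ be a star-shaped sphere of dimension $n-1\ge0$ with $d$ vertices, none of them
a ghost, and suppose that $d+n$ is even. Then $\ZZ_L$ carries the structure of an LVMB manifold.
If $L$ is polytopal, it carries the structure of an LVM manifold.
\end{prop}

\begin{defn}[Support]{\rm
For $W\subset A$ let $L_W$ be the induced subcomplex, and put
$\beta_W(L)=\sum_q\dim\tilde H^q(L_W)$, with the convention
$\tilde H^{-1}(\{\emptyset\})=\Q$. We call $W$ a {\em support} of $L$ if $\beta_W(L)\ne0$.}
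\end{defn}

The empty set is a support. A missing face $N$ is a support with $\beta_N(L)=1$, and a nonempty
support is never a face. If $L$ is a sphere, the complement of a support is a support, by
Alexander duality.

Let $F$ be the minimal multigraded free resolution of the Stanley--Reisner ring $\Q[L]$ over
$\Q[z_a\;|\;a\in A]$. By Hochster's formula, the generators of $F$ have squarefree multidegrees,
and exactly $\beta_W(L)$ of them have multidegree $W$. The resolution of $\Q[L(J)]$ is obtained
by substituting for each $z_a$ the product of its copies. The computation of the cohomology of
moment-angle complexes \cite[Section~4.5]{BuP} then gives
\begin{equation}\label{poincare}
\sum_p b_p(\ZZ_{L(J)})\,q^p=\sum_{c}q^{\,2J(W_c)-i_c},
\end{equation}
where $c$ runs over the generators of $F$, $W_c$ is the multidegree of $c$, and $i_c$ is its
homological degree. In particular the sum of the Betti numbers does not depend on $J$, and it
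exceeds the number of missing faces.

\begin{lemma}\label{tools}
{\rm (i)} Let $W$ be a support of $L$ and let $N\subset A$ be a non-face. There is a support
$W'\ne W$ that contains $W$ or is contained in $W$, and such that $W\sd W'\subset N$.\\
{\rm (ii)} Let $\Lambda$ be the link of a face $Z$ of $L$. For each $W\subset A\setminus Z$ the
integer $\sum_{W'\setminus Z=W}\beta_{W'}(L)-\beta_W(\Lambda)$ is even and nonnegative.
\end{lemma}

\proof Setting some of the variables equal to $1$ is an exact functor on multigraded modules,
since it is a graded piece of a localization.

(i) Set $z_a=1$ for $a\in N$. This kills $\Q[L]$, so $F$ becomes a bounded exact complex of free
modules. Such a complex splits, and it remains exact when we set the other variables equal to
$0$. We obtain an exact complex of vector spaces, with the generators of $F$ as a basis. By
minimality, the differential of a generator of multidegree $W_1$ involves a generator of
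multidegree $W_2$ only if $W_2\subsetneq W_1$ and $W_1\setminus W_2\subset N$. If there were no
$W'$ as in the statement, the generators of multidegree $W$ would span a nonzero direct summand
with zero differential. This contradicts exactness.

(ii) Set $z_a=1$ for $a\in Z$. Then $F$ becomes a free resolution of $\Q[\Lambda]$. It is the
direct sum of the minimal resolution and of trivial complexes, each of which has two generators
of the same multidegree.\qed

\section{From spheres to Betti numbers}\label{construction}

Let $\Sigma$ be a sphere of dimension $n-1\ge0$ on $\{1,\dots,m\}$, without ghost vertices. We
are going to enlarge it to a sphere $K$ with weighted vertices.

Let $O$ be the simplicial complex on $T=\{y_1,y_2,y_3,x_1,x_2,x_3\}$ with missing faces
$$\{x_1,y_1\},\qquad\{x_2,y_2\},\qquad\{x_3,y_3\},\qquad\{y_1,y_2,y_3\}.$$
It is the boundary of an octahedron with one facet removed. Thus it is a subdivision of the
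triangle $y_1y_2y_3$, with interior vertices $x_1,x_2,x_3$. For each $v=1,\dots,m$ take a copy
$T_v=\{y_{v1},\dots,x_{v3}\}$ of $T$, which we call the $v$-th {\em marker}, and one further
vertex $h_v$. Let $V$ be the set of these $7m$ vertices. A subset $G\subset V$ is a face of $K$
if $G\cap T_v$ is a face of $O$ for every $v$, and
\begin{equation}\label{defK}
\{\,v\;|\;G\ \mbox{contains $h_v$ and at least one of}\ x_{v1},x_{v2},x_{v3}\,\}\in\Sigma.
\end{equation}

We give the vertices $y_{v1},y_{v2},y_{v3},x_{v1},x_{v2},x_{v3}$ the weights
$$4,\quad5,\quad6,\quad100,\quad1000,\quad10000\qquad\mbox{times}\quad10^{5v},$$
in this order, and we give $h_v$ the weight $10^{5(m+v)}$. Denote this weight function by $w$.
Distinct subsets of $V$ have distinct weights.

\begin{lemma}\label{sphereK}
The complex $K$ is a sphere of dimension $3m+n-1$ without ghost vertices. If $\Sigma$ is
star-shaped or polytopal, so is $K$. Moreover, if
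$R=\bigcup_v\{y_{v1},x_{v1},x_{v2},x_{v3}\}$, then $V\setminus R$ is a face of $K$ whose link is
$\Sigma$.
\end{lemma}

\proof Consider the wedge of $\Sigma$ in which each $v$ is replaced by the four vertices $h_v$,
$y_{v1}$, $y_{v2}$, $y_{v3}$. By (\ref{defK}), $K$ is obtained from this wedge by subdividing each
triangle $y_{v1}y_{v2}y_{v3}$ according to $O$. So $K$ is a sphere of the stated dimension.

Suppose that the wedge underlies a complete fan, and let $Y_1,Y_2,Y_3$ be the generators that
correspond to one of these triangles. The subdivision is realized by adding the generators
$X_i=(Y_i+2Y_j+2Y_k)/5$, where $\{i,j,k\}=\{1,2,3\}$. Let $\psi$ be the piecewise linear function
that equals $-1$ on all the new generators and $0$ on all the old ones. Its graph over each
subdivided triangle is the lower boundary of an octahedron. Hence $\psi$ is strictly convex on
each old cone, with respect to the subdivision of that cone. Adding a small multiple of $\psi$ to a
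strictly convex support function of the old fan gives one for the new fan.

Finally, let $G\subset R$. If $G\cup(V\setminus R)$ is a face, $G$ contains no $y_{v1}$, $x_{v2}$
or $x_{v3}$. A set $G$ of vertices $x_{v1}$ gives a face exactly when the corresponding indices $v$
form a face of $\Sigma$.\qed

\begin{thm}\label{main}
There are numbers $\varepsilon>0$ and $t_0>0$, depending on $\Sigma$, with the following property.
Let $J$ be a positive integer function on $V$ such that, for some $t\ge t_0$,
\begin{equation}\label{admissible}
|J(u)-t\,w(u)|\le\varepsilon t\qquad\mbox{for all }u\in V.
\end{equation}
If $L$ is any sphere such that $\ZZ_L$ and $\ZZ_{K(J)}$ have the same Betti numbers, then $\Sigma$
is a link of $L$.
\end{thm}

The proof rests on a rigidity property of the markers, for which we need to know their supports.
For a {\em proper} subset $I$ of $\{1,2,3\}$ put
$$I^-=\{\,x_i,y_i\;|\;i\in I\,\},\qquad I^+=\{\,x_i\;|\;i\in I\,\}\cup\{y_1,y_2,y_3\}.$$
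We call these fourteen subsets of $T$ the {\em types}, and we identify them with subsets of any
given marker.

\begin{lemma}\label{types}
If $S$ is a support of $K$ and $h_v\notin S$, then $S\cap T_v$ is a type. If $S\subset T_v$ is a
type, then $\beta_S(K)=1$.
\end{lemma}

\proof If $h_v\notin S$, then $K_S$ is the join of $O_{S\cap T_v}$ and $K_{S\setminus T_v}$. So it
is enough to compute $\beta_S(O)$ for $S\subset T$. The subcomplex of the octahedron induced on $S$
is a sphere if $S$ is a union of pairs $\{x_i,y_i\}$, and a cone otherwise. If $S$ does not contain
all of $y_1,y_2,y_3$, this subcomplex is $O_S$, and we find the types $I^-$. If $S=I^+$, then $O_S$
is a cone with one maximal open triangle removed, so $\beta_S(O)=1$. The remaining case is $S=T$,
and $O$ is a disc.\qed

\begin{prop}\label{key}
Let $\Lambda$ be a sphere on a set $A$, and let $\mu$ be a positive real function on $A$. Suppose
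that\\
{\rm (a)} for every support $W$ of $\Lambda$ there is a support $S(W)$ of $K$ with
$\mu(W)=w(S(W))$;\\
{\rm (b)} if $\beta_S(K)=1$, there is exactly one support $W$ of $\Lambda$ with $S(W)=S$;\\
{\rm (c)} $\mu(A)=w(V)$.\\
Then there are pairwise disjoint nonempty sets $A_u\subset A$, for $u\in T_1\cup\dots\cup T_m$, such
that every support $W$ of $\Lambda$ satisfies
\begin{equation}\label{blocks}
A_u\subset W\ \mbox{ if }u\in S(W),\qquad A_u\cap W=\emptyset\ \mbox{ if }u\notin S(W).
\end{equation}
\end{prop}

\proof We treat the markers in increasing order. Fix $v$, and assume that the sets $A_u$ have been
found for the markers $T_1,\dots,T_{v-1}$. We drop the index $v$ from the vertices of $T_v$, and we
divide $w$ and $\mu$ by $10^{5v}$. From now on the word support refers to $\Lambda$, and we call
$\mu(W)$ the {\em mass} of $W$.

Let $\WW$ be the set of supports $W$ with $h_v\notin S(W)$. By (c) and Alexander duality, the
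complement of a support $W$ is a support with $S(A\setminus W)=V\setminus S(W)$. So it suffices to
prove (\ref{blocks}) for $W\in\WW$. By Lemma~\ref{types}, each $W\in\WW$ has a type
$S(W)\cap T_v=I^{\pm}$. We call $I=I(W)$ the {\em index set} of $W$, and we call $W$ {\em positive}
or {\em negative} according to the sign.

By (b) and Lemma~\ref{types}, for each type there is exactly one support $W$ such that $S(W)$ is
equal to that type. We call these fourteen supports {\em pure}. Let $N_0$ be the pure support of
type $\emptyset^+$ and, for $i=1,2,3$, let $N_i$ be the pure support of type $\{i\}^-$. The sets
$N_0,N_1,N_2,N_3$ are non-faces of $\Lambda$, of masses $15$, $104$, $1005$, $10006$. They are
disjoint from the sets $A_u$ already found. For $0\le j\le3$ put
$$U_j=N_0\cup\dots\cup N_j,\qquad T^j=\{y_1,y_2,y_3\}\cup\{\,x_i\;|\;i\le j\,\}.$$

\step{Step 1: moves.}
A {\em $j$-move} leads from a support $W$ to a different support $W'$, such that one of the two
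contains the other and $W\sd W'\subset N_j$. By Lemma~\ref{tools}~(i), every support admits a
$j$-move for every $j$. We claim that for any $j$-move
\begin{equation}\label{move}
\emptyset\ne S(W)\sd S(W')\subset T^j.
\end{equation}
The two sets are different because $\mu$ is positive. They agree on the earlier markers, by
(\ref{blocks}). If they differed anywhere else outside $T^j$, their weights would differ by at least
$85$, $885$, $8885$ or $88885$, for $j=0,1,2,3$ respectively. This is more than $\mu(N_j)$, and the
claim follows.

Thus moves preserve $\WW$ and the set of pure supports. A move always changes the type, and
$W\subset W'$ exactly when the new type is heavier. A $0$-move preserves the index set and reverses
the sign. The classes of the equivalence relation on $\WW$ generated by the $i$-moves with $i\le j$
will be called {\em $j$-components}. The set $I(W)\cap\{j+1,\dots,3\}$ is constant on each of them.

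\step{Step 2: the pure supports.}
A $0$-move shows that the pure support of type $I^+$ contains the one of type $I^-$, and that their
difference lies in $N_0$. For $I=\{i\}$ this difference has mass $15-w(y_i)$, so
\begin{equation}\label{overlap}
\mu(N_0\cap N_i)\le w(y_i).
\end{equation}

Next we show that, for $1\le i<l\le3$, the sets $N_i$ and $N_l$ are disjoint and their union is the
pure support of type $\{i,l\}^-$. We take $(i,l)=(1,2),(1,3),(2,3)$ in this order. Apply an $i$-move
to $N_l$. The result $W'$ has $l$ in its index set, so it is heavier than $N_l$. Hence
$W'=N_l\sqcup D$ with $D\subset N_i$.
\begin{itemize}
\item If $I(W')=\{l\}$, then $D\subset N_0\cap N_i$ and $\mu(D)\ge9$, against (\ref{overlap}).
\item If $(i,l)=(2,3)$ and $I(W')=\{1,3\}$, then $W'$ contains $N_1\sqcup N_3$. This gives
$N_1\subset N_2$, which is false.
\end{itemize}
Therefore $I(W')=\{i,l\}$. Then $\mu(D)\ge\mu(N_i)$, so $D=N_i$ and $W'$ is negative, as required.
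In particular, every pure support $W$ contains $N_l$ for all $l\in I(W)$.

Now apply an $i$-move to $N_0$, with $i\ge1$. By (\ref{overlap}) the result $W'$ is not the empty
set. So its index set is nonempty, and $N_0\subset W'\subset N_0\cup N_i$. An index $l\ne i$ would
give $N_l\subset N_0$, which is impossible. Hence $I(W')=\{i\}$ and $W'=N_0\cup N_i$. Since
$\mu(W')\le w(x_i)+15$, equality holds in (\ref{overlap}). We conclude that the six sets
$$Y_i=N_i\cap N_0,\qquad X_i=N_i\setminus N_0\qquad(i=1,2,3)$$
are pairwise disjoint, that $\mu(Y_i)=w(y_i)$ and $\mu(X_i)=w(x_i)$, and that
$N_0=Y_1\cup Y_2\cup Y_3$. We will prove (\ref{blocks}) with $A_{x_i}=X_i$ and $A_{y_i}=Y_i$.

\step{Step 3: defects.}
For $W\in\WW$ and $0\le j\le3$ put
$$d_j(W)=\mu(W\cap U_j)-w(S(W)\cap T^j).$$
By (\ref{move}), $d_j$ is constant on $j$-components. Clearly $d_0\le0$ on positive supports, and
hence $d_0\le0$ on all of $\WW$. For $j\ge1$ we have
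\begin{equation}\label{difference}
d_j(W)-d_{j-1}(W)=
\begin{cases}
\mu(W\cap X_j)-\mu(X_j)&\mbox{if }j\in I(W),\\
\mu(W\cap X_j)&\mbox{if }j\notin I(W).
\end{cases}
\end{equation}

Call $W$ {\em special} if $I(W)=\{2,3\}$. A $1$-component consists either entirely of special
supports or entirely of non-special ones. We will use the following observation twice.
\begin{quote}
$(*)$\ Let $i,l\in\{1,2,3\}$ be distinct. There is no nonempty set $\EE$ of special supports in
which every negative member admits an $i$-move into $\EE$, and every positive member admits an
$l$-move into $\EE$.
\end{quote}
Indeed, each such $i$-move adds a nonempty subset of $N_i$ and leads to a positive support. Each such
$l$-move leads back to a negative support without touching $N_i$. Alternating the two would increase
$W\cap N_i$ indefinitely.

\step{Step 4: supports of minimal defect.}
Let $j\in\{1,2,3\}$, let $\CC$ be a $j$-component, and let $\MM$ be the set of supports in $\CC$ at
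which $d_{j-1}$ is smallest. Note that $\MM$ is a union of $(j-1)$-components. Call a support
{\em reduced} if it is negative and its index set contains no $i<j$.

\medskip\noindent{\bf Claim A.}
{\em Let $W\in\MM$ be reduced, of type $I^-$, and let $W'$ be obtained from $W$ by a $j$-move. Then
$W'\in\MM$. Moreover, either $W'=W\sd N_j$ and $W'$ has type $(I\sd\{j\})^-$, or both $W$ and $W'$
are special.}

\medskip
Let $\delta$ and $\delta'$ be the changes, along the move, of $\mu(\,\cdot\cap U_{j-1})$ and of
$w(S(\,\cdot\,)\cap T^{j-1})$ respectively. Minimality gives $\delta'\le\delta$. Since
$N_j\cap U_{j-1}=Y_j$, we also have $\delta\le w(y_j)\le6$. If $I(W')$ contained some $i<j$, we would
have $\delta'\ge85$. Hence $I(W')$ is $I$ or $I\sd\{j\}$.

If $W'$ is negative, its type is $(I\sd\{j\})^-$. The masses of $W$ and $W'$ then differ by
$\mu(N_j)$, so $W'=W\sd N_j$ and $\delta=\delta'$.

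If $W'$ is positive, then $\delta'=\sum_{i\notin I}w(y_i)>0$. So $\delta>0$ and $W\subset W'$. As
$\delta'\le w(y_j)$, the complement of $I$ consists of a single index $i\le j$. Since $W$ is reduced,
this forces $I=\{2,3\}$. The support $W'$ is heavier than $W$, so its index set is also $\{2,3\}$.
Finally $\delta\le\mu(W'\setminus W)=w(y_1)=\delta'$. In both cases $\delta=\delta'$, so $W'\in\MM$.
This proves Claim~A.

\medskip\noindent{\bf Claim B.}
{\em Unless $j=1$ and $\CC$ consists of special supports, $\MM$ contains a negative support that is
disjoint from $N_1\cup\dots\cup N_j$ and whose index set contains no $i\le j$.}

\medskip
We argue by induction on $j$. Every $(j-1)$-component contains a reduced support which, if it is not
special, is disjoint from $N_1,\dots,N_{j-1}$. For $j=1$, and for a special $1$-component, any
negative support will do. In the other cases this is the induction hypothesis.

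We first show that $j\notin I(W)$ for some $W\in\MM$. Suppose not. By Claim~A, every reduced support
in $\MM$ is then special. Its index set $\{2,3\}$ contains $j$ and no smaller index, so $j=2$. It
follows that all of $\MM$ is special. Every negative member of $\MM$ is then reduced, and admits a
$2$-move into $\MM$ by Claim~A. Every positive member admits a $1$-move into $\MM$. This
contradicts~$(*)$.

So we may choose a $(j-1)$-component in $\MM$ on which $j\notin I(W)$, and in it a reduced support
$W$ as above. It is not special: for $j=1$ this is our assumption on $\CC$, and for $j>1$ it follows
from $j\notin I(W)$. By Claim~A, the set $W\sd N_j$ is a support, and its mass is
$\mu(W)+\mu(N_j)$. Hence $W\cap N_j=\emptyset$, and Claim~B is proved.

\step{Step 5: conclusion.}
For $j=3$, the support given by Claim~B has type $\emptyset^-$ and is disjoint from $U_3$. Thus
$d_3=0$ on all of $\WW$. For any $j$, the support given by Claim~B satisfies $d_{j-1}=d_j$, by
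(\ref{difference}). It minimizes $d_{j-1}$ on $\CC$, where $d_j$ is constant, so $d_{j-1}\ge d_j$ on
$\CC$. Every non-special $W\in\WW$ therefore satisfies
$$0=d_3(W)\le d_2(W)\le d_1(W)\le d_0(W)\le0.$$
By (\ref{difference}), such a support contains $X_j$ if $j\in I(W)$, and is disjoint from $X_j$
otherwise.

Now let $W$ be special, and suppose that $\emptyset\ne W\cap X_j\ne X_j$ for some $j$. Let $\EE$ be
the set of supports in $\WW$ that have the same intersection with $X_j$. By what we have just proved,
all members of $\EE$ are special. Also, $\EE$ is preserved by the $i$-moves for both
$i\in\{1,2,3\}\setminus\{j\}$. This contradicts $(*)$. So $W$ contains each $X_j$ or is disjoint from
it. The equation $d_3(W)=0$ says that $\mu(W\cap U_3)$ is $11011$ or $11015$. Hence $W$ contains
$X_2$ and $X_3$ but not $X_1$, and $d_0(W)=0$.

We have proved (\ref{blocks}) for the sets $X_j$, and we have shown that $d_0=0$ on $\WW$. It follows
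that every positive support contains $N_0$. Let $W$ have type $I^-$, let $j\notin I$, and apply a
$j$-move to obtain $W'$. The sets $X_i$ with $i\ne j$ are not affected, so $W'$ has type $I^+$ or
$(I\cup\{j\})^{\pm}$. In each case, $d_0=0$ gives
$$\mu(W'\cap N_0)-\mu(W\cap N_0)\ge w(y_j).$$
This change takes place inside $Y_j$, so $W\cap Y_j=\emptyset$. Finally,
$\mu(W\cap N_0)=\sum_{i\in I}w(y_i)$ shows that $W$ contains $Y_i$ for every $i\in I$.\qed

\noindent{\bf Proof of Theorem~\ref{main}.\ \ }
Suppose that the theorem is false. Then there are numbers $t_k\to\infty$, functions $J_k$ with
$J_k/t_k\to w$, and spheres $L_k$, such that $\ZZ_{L_k}$ and $\ZZ_{K(J_k)}$ have the same Betti
numbers and $\Sigma$ is not a link of $L_k$.

The sum $B$ of these Betti numbers does not depend on $k$, and $L_k$ has fewer than $B$ missing faces.
Identify two vertices of $L_k$ when they belong to the same missing faces. This writes $L_k$ as a wedge
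of a complex on at most $2^B$ elements. After passing to a subsequence, we have $L_k=L(J'_k)$ for a
fixed complex $L$ on a set $A'$. The complex $L$ is a link of $L_k$, so it is a sphere, and $A'$ is one
of its supports.

Compare the expressions (\ref{poincare}) for $L(J'_k)$ and for $K(J_k)$. The homological degrees $i_c$
do not depend on $k$. Since $A'$ is a support, the functions $J'_k/t_k$ are bounded. After passing to a
further subsequence, they converge to a function $\mu\ge0$ on $A'$. Divide all the exponents by $2t_k$
and take the limit. We obtain
\begin{equation}\label{limit}
\sum_{\mu(W)=r}\beta_W(L)=\sum_{w(S)=r}\beta_S(K)\qquad\mbox{for every }r\in\R.
\end{equation}
Looking at the largest $r$ that occurs, we get $\mu(A')=w(V)$. Looking at $r=0$, we see that the set
$Z=\{a\in A'\;|\;\mu(a)=0\}$ contains no missing face, so it is a face of $L$.

Let $\Lambda$ be the link of $Z$. It is a sphere on $A=A'\setminus Z$, and $\mu$ is positive on $A$. By
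Lemma~\ref{tools}~(ii), replacing $L$ with $\Lambda$ lowers the left-hand side of (\ref{limit}) by an
even nonnegative integer. The right-hand side has at most one term. Therefore $\Lambda$ and $\mu$
satisfy the hypotheses of Proposition~\ref{key}.

Let $R$ be as in Lemma~\ref{sphereK}. For each $u\in R$ choose an element $u'\in A_u$, and let $\tau$ be
the complement in $A$ of the chosen elements. For $G\subset R$ write $G'=\{u'\;|\;u\in G\}$. The set
$\tau\cup G'$ fails to be a face of $\Lambda$ exactly when it contains a nonempty support $W$. By
(\ref{blocks}), it contains $W$ exactly when $S(W)\subset(V\setminus R)\cup G$. Now $S(W)$ is a non-face
of $K$ for every nonempty support $W$, and by (b) every missing face of $K$ arises in this way. Hence
$$\tau\cup G'\in\Lambda\quad\Longleftrightarrow\quad(V\setminus R)\cup G\in K.$$
By Lemma~\ref{sphereK}, $\tau$ is a face of $\Lambda$ and its link is $\Sigma$. So $\Sigma$ is a link of
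$L$, and therefore of $L_k$. This is a contradiction.\qed

\begin{remark}{\rm
A marker made of two pairs would not work in the same way. The ideals $(x_1y_1,\,x_2y_2,\,y_1y_2)$ and
$(x_1y_1z,\,x_2y_2z,\,y_1y_2)$ have resolutions with the same degrees, once the degree of $z$ is
subtracted from those of $x_1$ and $x_2$. With three pairs, the union of any two missing faces of $O$ is
a support, and this rules out such hidden overlaps.}
\end{remark}

\section{K\"ahler leaf spaces}

We now return to complex geometry. Let $\Sigma$ be a sphere of odd dimension $n-1$ with $m$ vertices,
none of them a ghost. The assumption on the dimension is harmless, since a sphere is star-shaped or
polytopal exactly when its suspension is. We call $J$ {\em admissible} if it satisfies
(\ref{admissible}) for some $t\ge t_0$. Every sufficiently large integer is the sum $J(V)$ of an
admissible function: take $t\,w$ with $t$ an integer, and add the remainder modulo $w(V)$ to one
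coordinate. Put
$$M(\Sigma,J)=\ZZ_{K(J)}.$$
This space is $2$-connected. If $\Sigma$ triangulates $S^{n-1}$, it is a closed manifold of even
dimension $2J(V)-4m+n$.

\begin{thm}\label{kahler}
Let $J$ be admissible.\\
{\rm (i)} The space $M(\Sigma,J)$ has the Betti numbers of an LVMB manifold if, and only if, $\Sigma$ is
star-shaped. In this case it is itself an LVMB manifold.\\
{\rm (ii)} The space $M(\Sigma,J)$ has the Betti numbers of an LVM manifold if, and only if, $\Sigma$ is
polytopal. In this case it is itself an LVM manifold.
\end{thm}

\proof If $\Sigma$ is star-shaped or polytopal, so is $K(J)$, by Lemma~\ref{sphereK}. We then apply
Proposition~\ref{lvmb}~(ii).

Conversely, let $N$ be an LVMB manifold with the Betti numbers of $M(\Sigma,J)$. Then
$b_1(N)=b_2(N)=0$. Consider the possibilities in Proposition~\ref{lvmb}~(i). Since $\ZZ_L$ is
$2$-connected, the product $\ZZ_L\times(S^1)^k$ has $b_1=k$, and the quotient of $\ZZ_L$ by a free circle
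action has $b_2=1$. So $N$ is homeomorphic to $\ZZ_L$ for a star-shaped sphere $L$, which is polytopal if
$N$ is an LVM manifold. By Theorem~\ref{main}, $\Sigma$ is a link of $L$. Hence $\Sigma$ is star-shaped,
and it is polytopal if $N$ is an LVM manifold.\qed

\begin{thm}\label{answer}
In every sufficiently large complex dimension there is a $2$-connected LVMB manifold whose Betti numbers
are not those of any LVM manifold. In particular, it is not homotopy equivalent to any LVM manifold.
\end{thm}

\proof Barnette's triangulation of $S^3$ with eight vertices is not polytopal \cite{Ba}, but it is
star-shaped \cite{E2,MW}. For this $\Sigma$ and admissible $J$, the space $M(\Sigma,J)$ is an LVMB
manifold of complex dimension $J(V)-14$. Apply Theorem~\ref{kahler}~(ii).\qed

\begin{remark}{\rm
By Ishida's theorem \cite{I}, no LVMB manifold with these Betti numbers has a transversely K\"ahler
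foliation. The obstruction does not depend on the fan or on the complex structure. It is invisible in the
Betti numbers of the leaf space, which are always those of one of the K\"ahler quasifolds of
\cite{BP1}.}
\end{remark}

\begin{remark}{\rm
The graded Betti numbers of a Stanley--Reisner ring determine the Betti numbers of the moment-angle
complex. So the spheres $K(J)$ in the proof of Theorem~\ref{answer} underlie complete fans and have the
face numbers of polytopes, while their Betti tables are not those of any simplicial polytope.}
\end{remark}

We close with two more applications of Theorem~\ref{main}. Together with Theorem~\ref{answer}, they show
that smooth projective toric varieties, simple polytopes, complete simplicial fans and triangulated
spheres give four strictly increasing sets of Betti numbers of moment-angle manifolds.

\begin{ex}[A sphere that is not star-shaped]{\rm
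There are triangulations $\Sigma$ of $S^3$ that are not star-shaped \cite{ES}. For admissible $J$, the
space $M(\Sigma,J)$ is then a closed, $2$-connected, even-dimensional moment-angle manifold. By
Theorem~\ref{kahler}~(i), its Betti numbers are not those of any LVMB manifold.}
\end{ex}

\begin{ex}[A cyclic polytope]{\rm
Let $\Sigma$ be the boundary of the four-dimensional cyclic polytope with $16$ vertices. As observed in
\cite{DJ}, it does not underlie a nonsingular complete fan. Any two of its vertices span an edge, so the
primitive generators would reduce modulo $2$ to $16$ distinct nonzero vectors of $(\mathbb{Z}/2)^4$.
Nonsingularity passes to quotient fans, so $\Sigma$ is not a link of the sphere of any smooth complete
toric variety either. For admissible $J$, the space $M(\Sigma,J)$ is therefore an LVM manifold whose Betti
numbers differ from those of the moment-angle manifold of every smooth complete toric variety.}
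\end{ex}

\end{document}
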